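\documentclass{amsart}
\usepackage{amssymb,enumitem}
\title{Lazard's theorem for formal modules of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Mbar}{\overline{M}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{definition}
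\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{conventions}[prop]{Conventions}

\begin{document}
\begin{abstract}
We solve the lifting and extension problems for formal modules of all dimensions. Let $A$ be a finitely generated ring, not necessarily commutative. We prove that all buds of formal $A$-modules extend if and only if every formal $A$-module lifts whenever its Lie algebra does, and that this happens if and only if the category of finite $A$-modules is hereditary. In that case we compute the classifying ring, for every action of $A$ on the Lie algebra. We also compute the classifying ring $L^A$ of one-dimensional formal $A$-modules when $A$ is a regular domain of dimension two, such as $\ZZ[t]$. It is an integral domain, and locally a complete intersection.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and review of known results}

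\subsection{Introduction}

Fix an associative ring $A$. A \emph{formal $A$-module of dimension $d$} over a commutative ring $R$ consists of a commutative $d$-dimensional formal group law $F$ over $R$ and a ring homomorphism $\rho\colon A\to\End(F)$. The linear terms of the series $\rho_a$ define a homomorphism $\lambda\colon A\to M_d(R)$, which we call the \emph{Lie type}. Once $\lambda$ is fixed, the formal $A$-modules of type $\lambda$ over $R$-algebras are classified by a graded $R$-algebra $L^\lambda$. Our subject is the structure of this algebra. If $A=R$ is commutative, $d=1$ and $\lambda$ is the identity, then $L^\lambda$ is the ring usually written $L^A$.

One-dimensional formal modules are the basis of Lubin--Tate theory \cite{LT}, and they are used in stable homotopy theory \cite{Rav}. The formal modules attached to abelian varieties and to Rapoport--Zink spaces \cite{RZ} usually have higher dimension and a non-scalar Lie type. For Drinfeld's special formal modules \cite{Dr2} the ring $A$ is noncommutative as well.

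Much of the value of Lazard's theorem on formal group laws lies in two of its consequences. One can ask whether they hold for a given $A$ and $\lambda$.
\begin{description}
\item[Extension] Each $n$-bud of type $\lambda$ is the truncation of a formal $A$-module. (An \emph{$n$-bud} is a formal module whose series are given, and whose axioms are imposed, only modulo terms of degree greater than $n$.)
\item[Lifting] For each $R$-algebra $S$ and each ideal $I\subseteq S$, each formal $A$-module of type $\lambda$ over $S/I$ is the reduction of one over $S$.
\end{description}
These properties have been obtained by calculating $L^\lambda$ in the following cases.
\begin{enumerate}
\item For $A=\ZZ$ and any $d$, the classifying ring is polynomial, by Lazard \cite{Laz1,Laz2}.
\item Drinfeld \cite{Dr1} showed that $L^A$ is polynomial for the ring of integers of a local field. Hazewinkel \cite{Haz} did the same for discrete valuation rings and for number rings of class number one. He also treated scalar Lie types of higher dimension over discrete valuation rings.
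\item Salch \cite{Sa1} showed that, for a torsion-free commutative hereditary ring $A$, the ring $L^A$ is the symmetric algebra on the direct sum of the ideals $I_n=(\nu(n),\,a^n-a : a\in A)$. See Conventions \ref{conv} for $\nu(n)$.
\end{enumerate}
Salch singles out rings of global dimension greater than one as the difficult case \cite{Sa2}. In Remark 3.2.9 of an earlier arXiv version of \cite{Sa2} he asks whether a bud can ever fail to extend.

Call $A$ \emph{profinitely hereditary} if, for each finite $A$-module $U$, the functor $\Ext^1_A(U,-)$ preserves surjections of finite $A$-modules. This says that the abelian category of finite $A$-modules is hereditary. Every left hereditary ring has this property. Our results are as follows.
\begin{itemize}[leftmargin=*]
\item The main result is Theorem \ref{main}. Let $A$ be a finitely generated algebra over $\ZZ$ or $\ZZ_\ell$. Then \emph{the extension property for all Lie types, the lifting property for all Lie types, and the condition that $A$ be profinitely hereditary are equivalent}. When they hold,
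\[ L^\lambda\cong\Sym_R\Big(\bigoplus_{n\geq 2}Q_n\Big) \]
for every $\lambda$, where each $Q_n$ is an explicitly presented projective $R$-module of finite rank. There is no hypothesis on the dimension, on the height, or on the ring $R$, which may have torsion and nilpotents.
\item The theorem applies to all number rings and to all hereditary orders; see \S\ref{orders}. For example, formal groups with an action of a number ring $A$, whose Lie algebra is free of rank one for this action, are classified by a polynomial ring over $\ZZ$, whatever the class group of $A$ is.
\item Theorem \ref{presentation} applies whether or not $A$ is hereditary. It counts the generators of $L^\lambda$, and bounds the number of relations, in terms of $\Ext$ groups between the Lie algebra and its Frobenius twists.
\item Theorem \ref{dimtwo} computes $L^A$ for regular domains of dimension two, such as $\ZZ[t]$, $\ZZ_p[[t]]$ and $\FF_q[x,y]$. At a maximal ideal $(x,y)$ with residue field $\FF_q$, the only relations say that $\rho_x$ and $\rho_y$ commute in the degrees $q,q^2,q^3,\dots$, and these relations form a regular sequence. Although lifting and extension fail, \emph{$L^A$ is still an integral domain and a subalgebra of a polynomial $A$-algebra}.
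\end{itemize}
For regular rings of dimension at least three we obtain only the bounds of Theorem \ref{presentation}, and we do not decide whether $L^A$ has torsion.

The method is developed in \S\ref{obstruction}. Suppose that a bud over a finite local ring satisfies its axioms up to a small error in the top degree. We attach to it a four-term exact sequence of finite modules, built from curves. The error can be corrected exactly when this sequence is trivial in $\Ext^2$. In the other direction, we use Dieudonn\'e theory to turn an arbitrary four-term exact sequence of finite $A$-modules into a problem about buds over $\FF_p$.

Our $\Ext$ groups take over the role that Frobenius-twisted Hochschild homology plays in \cite{Sa1}. For $p$-divisible groups with an action of a maximal order, the infinitesimal form of the lifting property belongs to the theory of local models \cite[Chapter 3]{RZ}, \cite{PR}. That theory uses Grothendieck--Messing deformation theory and requires finite height. We borrow several standard devices: Lazard's detection of a cocycle by the $p$-series \cite{Laz1}, Grothendieck's blended extensions \cite{Gr}, the usual way of bounding relations by obstructions \cite{Maz}, and Lang's theorem \cite{Lang}.

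\begin{conventions}\label{conv}\leavevmode
\begin{itemize}
\item The ring $A$ is associative and unital, and modules are left modules. A \emph{finite} module or ring is one with finitely many elements. Rings of coefficients are commutative.
\item We write $X=(X_1,\dots,X_d)$ and $Y=(Y_1,\dots,Y_d)$, and we abbreviate $\lambda(a)X$ to $aX$. The \emph{linear} formal module has $F=X+Y$ and $\rho_a=aX$.
\item The $n$-buds of type $\lambda$ are classified by an $R$-algebra $L^\lambda(n)$. Thus $L^\lambda(1)=R$ and $L^\lambda$ is the colimit of the $L^\lambda(n)$. These algebras commute with base change in $R$. As in \cite{Sa1}, the coefficients of terms of total degree $n$ are placed in degree $2n-2$.
\item For $n\geq 2$, put $\nu(n)=p$ if $n$ is a power of the prime $p$, and $\nu(n)=1$ otherwise. Put $C_n(x,y)=((x+y)^n-x^n-y^n)/\nu(n)$.
\item $\mathcal P_n$ is the $R$-module of $d$-tuples of homogeneous polynomials of degree $n$ in $X$. It is free of rank $c_n=d\binom{n+d-1}{n}$.
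\end{itemize}
\end{conventions}

\subsection{Review of known results}

For a homogeneous polynomial $P$, put $\partial P=P(X+Y)-P(X)-P(Y)$. A \emph{symmetric cocycle} is a homogeneous polynomial $\Gamma(X,Y)$ such that $\Gamma(X,Y)=\Gamma(Y,X)$ and $\Gamma(X,Y)+\Gamma(X+Y,Z)=\Gamma(Y,Z)+\Gamma(X,Y+Z)$. We use the same terms for $d$-tuples. The next statement is proved in \cite{Laz2}; see also \cite[Chapter II]{Haz}.

\begin{prop}[Lazard]\label{lazard} Let $n\geq 2$.
\begin{enumerate}
\item The ring classifying $n$-buds of $d$-dimensional formal group laws is a polynomial algebra over the ring classifying $(n-1)$-buds.
\item Every symmetric cocycle of degree $n$, with coefficients in any abelian group, has the form $\partial P+\sum_j u_jC_n(X_j,Y_j)$. For $P$ of degree $n$, one has $\partial P=0$ if and only if $P=\sum_ju_jX_j^n$ with $\nu(n)u_j=0$.
\item The sum of an $n$-bud and a symmetric cocycle of degree $n$ is an $n$-bud. If $F,F'$ are $n$-buds and $f$ is a homomorphism between their $(n-1)$-buds, then the \emph{defect} $f(F(X,Y))-F'(f(X),f(Y))$ is, modulo higher terms, a symmetric cocycle of degree $n$.
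\end{enumerate}
\end{prop}

We need Cartier--Dieudonn\'e theory only over the prime field; see \cite[Chapter IV]{Zink}.

\begin{prop}[Dieudonn\'e, Cartier]\label{cartier}
The functor of $p$-typical curves is an equivalence from finite-dimensional commutative formal groups over $\FF_p$ to finitely generated $\ZZ_p[[V]]$-modules $\DD$ such that $V$ is injective on $\DD$ and $p\DD\subseteq V\DD$. The Lie algebra is $\DD/V\DD$.
\end{prop}

Finally, consider an exact sequence of modules over some ring,
\begin{equation}\label{four}
0\to K\to N\to\Mbar\to U\to 0 .
\end{equation}
A \emph{completion} of \eqref{four} is a factorization $N\hookrightarrow M\twoheadrightarrow\Mbar$ of the middle map in which $M\to\Mbar$ has kernel $K$. Completions are the \emph{extensions panach\'ees} of \cite[\S 9.3]{Gr}, where the following is proved.

\begin{prop}[Grothendieck]\label{blended}
A completion exists if and only if the class of \eqref{four} in $\Ext^2(U,K)$ is zero, and this holds if and only if the class of $\Mbar$ in $\Ext^1(U,N/K)$ lifts to $\Ext^1(U,N)$. In that case the isomorphism classes of completions form a torsor under $\Ext^1(U,K)$, and each completion has automorphism group $\Hom(U,K)$.
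\end{prop}

So $A$ is profinitely hereditary exactly when every sequence \eqref{four} of finite $A$-modules has a completion.

\section{Obstruction theory for buds}\label{obstruction}

Throughout this section $\lambda\colon A\to M_d(R)$ is a Lie type and $n\geq 2$.

\subsection{The indecomposables of $L^\lambda$}

For $d=1$ the following definition gives Drinfeld's presentation \cite{Dr1} and Salch's fundamental functional \cite{Sa1}.

\begin{definition}\label{Qn}
For an $R$-module $B$, let $Z_n(B)$ be the module of families $z=(\Gamma,(P_a)_{a\in A})$, where $\Gamma$ is a $d$-tuple of symmetric cocycles of degree $n$ with coefficients in $B$, each $P_a$ lies in $\mathcal P_n\otimes_RB$, and
\begin{align}
\partial P_a&=\Gamma(aX,aY)-a\Gamma(X,Y),\label{r1}\\
P_{a+b}&=P_a+P_b+\Gamma(aX,bX),\label{r2}\\
P_{ab}&=aP_b(X)+P_a(bX).\label{r3}
\end{align}
Let $Q_n$ be the $R$-module generated by the coefficients of $\Gamma$ and of the $P_a$, subject to these conditions, so that $Z_n(B)=\Hom_R(Q_n,B)$. Define
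\[ \delta\colon\mathcal P_n\otimes_RB\to Z_n(B),\qquad \delta P=\big(\partial P,\ (P(aX)-aP(X))_{a\in A}\big). \]
Let $\sigma_n\colon Q_n\to\mathcal P_n^*$ be the map which induces $\delta$, and let $I_n^\lambda$ be its image.
\end{definition}

The coordinate change $X+P$ alters the degree $n$ terms of an $n$-bud by $\delta P$. The module $I_n^\lambda$ is spanned by the coefficients of $\partial P$ and of $P(aX)-aP(X)$, viewed as linear forms in $P$.

\begin{lemma}\label{linear}\leavevmode
\begin{enumerate}
\item Write $D(z)=0$ for the linear system defining $Z_n$. The extensions of a given $(n-1)$-bud to an $n$-bud correspond to the solutions of a system $D(z)=\Theta$, where $\Theta$ depends only on the given bud. Hence $L^\lambda(n)$ is obtained from $L^\lambda(n-1)$ by adjoining generators and relations of degree $2n-2$, and $Q_n$ is the module of indecomposables of degree $2n-2$ in $L^\lambda(n)$ and in $L^\lambda$.
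\item If $\nu(n)$ is a unit in $R$, then $\sigma_n$ is an isomorphism, and $L^\lambda(n)$ is polynomial over $L^\lambda(n-1)$ on $c_n$ generators of degree $2n-2$.
\item If $A/\nu(n)A$ is a finitely generated ring, then $Q_n$ is a finitely generated module.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the degree $n$ part of the axioms, the unknown degree $n$ terms are composed only with linear terms. Their total contribution is $D(z)$.

(2) By Proposition \ref{lazard}(2), $\partial$ is a bijection onto the symmetric cocycles. By \eqref{r1}, an element of $Z_n(B)$ is then determined by its $\Gamma$. So $\delta$ is bijective. Now extend the formal group law of the universal $(n-1)$-bud to an $n$-bud. Each $\rho_a$ extends uniquely to an endomorphism of it, and by uniqueness these extensions form a ring homomorphism. So $D(z)=\Theta$ has a solution over $L^\lambda(n-1)$, and the degree $2n-2$ component of that solution is again a solution. Translating by it gives $L^\lambda(n)\cong L^\lambda(n-1)\otimes_R\Sym_R(Q_n)$.

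(3) Let $a_1,\dots,a_m$ generate $A/\nu(n)A$. Divide $Q_n$ by the coefficients of $\Gamma$ and of the $P_{a_i}$. Over the quotient, $\partial P_a=0$, so $\nu(n)P_a=0$. By \eqref{r2} and \eqref{r3}, the elements $a$ with $P_a=0$ then form a subring containing $\nu(n)A$ and the $a_i$. So the quotient is zero.
\end{proof}

\subsection{Curves and the obstruction class}\label{curves}

In this subsection $S$ is a finite local $R$-algebra with maximal ideal $\nn$ and residue field $k$ of characteristic $p$. We fix an ideal $I\subseteq S$ with $\nn I=0$, allowing the case $I=S=k$. We assume that $n$ is a power of $p$, and we discard all terms of degree greater than $n$.

Call a polynomial \emph{small} if it is homogeneous of degree $n$ and has coefficients in $I$. An \emph{approximate bud} is a system of series $(F,\rho)$ of type $\lambda$ which is given, and satisfies the axioms, modulo small terms. Equivalently, it is an $(n-1)$-bud over $S$ together with an extension of its reduction to an $n$-bud over $S/I$. A \emph{correction} of it is an $n$-bud over $S$ which agrees with it modulo small terms. An isomorphism of corrections is an isomorphism of $n$-buds of the form $X+P$ with $P$ small.

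Fix an approximate bud, with underlying approximate formal group law $\overline F$. By Proposition \ref{lazard}(1), $\overline F$ lifts to an $n$-bud $F$ of a formal group law over $S$. The issue is whether $F$ can be chosen so that the action of $A$ lifts too.

Let $\mu\subseteq S^\times$ be the group of roots of unity of order prime to $p$, so that $\mu\cong k^\times$. Let $\mathcal C(F)$ be the group of curves $\gamma\in(tS[t]/(t^{n+1}))^d$, added by means of $F$. It is a finite abelian $p$-group, and $\zeta\in\mu$ acts on it by $\gamma(t)\mapsto\gamma(\zeta t)$. Put
\[ U=k^d,\qquad K=\{ut^n:u\in I^d\}\subseteq\mathcal C(F). \]
Taking the coefficient of $t$ modulo $\nn$ gives a surjection $\mathcal C(F)\to U$. Call its kernel $\mathcal C_0$.

A small polynomial, evaluated on curves, has its value in $K$. The value is zero if the curves lie in $\mathcal C_0$, because $\nn I=0$. Therefore $\mathcal C_0$ and $\mathcal C(F)/K$ depend only on the approximate bud, and \emph{both are honest modules over the group ring $A[\mu]$}.

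The ring $\ZZ_p[\mu]$ is a product of unramified extensions of $\ZZ_p$. Let $W$ be the factor through which it maps onto $k$, and let $\epsilon$ be the corresponding idempotent. Then $W/pW=k$. An element $\zeta\in\mu$ acts on $U$ by $\zeta$ and on $K$ by $\zeta^n$. The $n$th power map is an automorphism of $k$, so $\epsilon$ acts as the identity on both $U$ and $K$. Put
\[ N=\epsilon\,\mathcal C_0,\qquad \Mbar=\epsilon(\mathcal C(F)/K),\qquad M(F)=\epsilon\,\mathcal C(F). \]
We obtain an exact sequence of finite $A[\mu]$-modules
\begin{equation}\label{curveseq}
0\to K\to N\to\Mbar\to U\to 0,
\end{equation}
which depends only on the approximate bud. The module $M(F)$ is the preimage of $\Mbar$ in $\mathcal C(F)$. It is a completion of \eqref{curveseq} in the category of $W$-modules.

\begin{lemma}\label{ff}\leavevmode
\begin{enumerate}
\item Let $F,F'$ be lifts of $\overline F$, and let $\overline f$ be an endomorphism of $\overline F$. Evaluation on curves is a bijection from the homomorphisms $F\to F'$ which lift $\overline f$ to the $W$-linear maps $M(F)\to M(F')$ which induce $\overline f$ on $N$ and on $\Mbar$.
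\item Every completion of \eqref{curveseq} in the category of $W$-modules is isomorphic to $M(F)$ for some lift $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\overline\gamma_1,\dots,\overline\gamma_d\in\Mbar$ above the standard basis of $U$, and choose curves $\gamma_j$ representing them. Since $U$ is free over $W/pW$, any completion $M$ is generated by $N$ and by lifts of the $\overline\gamma_j$. The only relations are those which identify $p$ times each lift with an element of $N$. As $pK=0$, these elements of $N$ do not depend on the chosen lifts. Call them the \emph{invariants} of $M$. They determine $M$ up to isomorphism, and their classes modulo $K$ are the same for all completions. The invariants of $M(F)$ are the curves $[p]_F(\gamma_j)$.

(1) Let $f$ be any series lifting $\overline f$. Its defect $\Delta$ is a small symmetric cocycle. Write $\Delta=\partial P+\sum_ju_jC_n(X_j,Y_j)$ with $P$ small and $u_j\in I^d$. Since $pI=0$, we have
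\begin{equation}\label{pseries}
\begin{split}
f([p]_F(X))-[p]_{F'}(f(X))&=\sum_{i=1}^{p-1}\Delta(iX,X)\\
&=(p^n-p)P+(p^{n-1}-1)\sum_ju_jX_j^n=-\sum_ju_jX_j^n .
\end{split}
\end{equation}
The left side does not depend on the lift $f$. If all the $u_j$ vanish, then $f-P$ is a homomorphism. Conversely, a homomorphism commutes with $[p]$. Evaluating \eqref{pseries} on $\gamma_j$ gives $-u_jt^n$. So $\overline f$ lifts to a homomorphism if and only if
\begin{equation}\label{criterion}
\overline f\big([p]_F(\gamma_j)\big)=[p]_{F'}\big(f(\gamma_j)\big)\quad\text{for all }j.
\end{equation}
On the other side, a $W$-linear map of the required kind is a choice of images $\gamma_j'\in f(\gamma_j)+K$ such that $[p]_{F'}(\gamma'_j)=\overline f([p]_F(\gamma_j))$. Since $pK=0$, such a map also exists if and only if \eqref{criterion} holds, and then every choice of the $\gamma'_j$ is allowed.

When \eqref{criterion} holds, Proposition \ref{lazard}(2) shows that the homomorphisms lifting $\overline f$ form a torsor under the polynomials $\sum_jw_jX_j^n$ with $w_j\in I^d$. Adding such a polynomial changes the image of $\gamma_j$ by $w_jt^n$. This proves (1).

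(2) Apply \eqref{pseries} with $f=X$ and $F'=F-\sum_ju_jC_n(X_j,Y_j)$. It gives $[p]_{F'}(\gamma_j)=[p]_F(\gamma_j)+u_jt^n$. So, by changing $F$, we can change the invariants by arbitrary elements of $K$.
\end{proof}

\begin{theorem}\label{equivalence}
The functor $(F,\rho)\mapsto M(F)$ is an equivalence from the groupoid of corrections of the approximate bud to the groupoid of completions of \eqref{curveseq} in the category of $A[\mu]$-modules.
\end{theorem}
\begin{proof}
Let $M$ be a completion. It is a finite $p$-group on which $\epsilon$ acts as the identity, so it is a $W$-module. By Lemma \ref{ff}(2) we may assume that $M=M(F)$ as a $W$-module. By Lemma \ref{ff}(1), the action of each $a\in A$ on $M$ comes from a unique endomorphism $\rho_a$ of $F$ lifting the given approximate one. By uniqueness, $\rho_{ab}=\rho_a\circ\rho_b$, $\rho_{a+b}=F(\rho_a,\rho_b)$ and $\rho_1=X$. So the functor is essentially surjective.

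Next take two corrections, and apply Lemma \ref{ff}(1) with $\overline f=X$. It matches the isomorphisms $X+P\colon F\to F'$ with the isomorphisms $M(F)\to M(F')$ of completions over $W$. By uniqueness again, $X+P$ commutes with the $\rho_a$ exactly when the corresponding map is $A$-linear.
\end{proof}

\begin{definition}\label{Hn}
Let $k$ be a finite field of characteristic $p$ which is an $R$-algebra, and put $\mu=k^\times$. Let $U$ and $U^{(n)}$ be the $A$-module $k^d$, with $\zeta\in\mu$ acting by $\zeta$ and by $\zeta^n$ respectively. If $n$ is a power of $p$, put
\[ H_n^i=\Ext^i_{A[\mu]}(U,U^{(n)})=\Ext^i_A(U,U^{(n)})^\mu . \]
Otherwise put $H^i_n=0$. Scalar multiplication on $U^{(n)}$ makes $H_n^i$ a $k$-vector space. Let $h^i_n$ be its dimension.
\end{definition}

The two descriptions of $H^i_n$ agree because $|\mu|$ is prime to $p$. In \eqref{curveseq} we have $K=U^{(n)}\otimes_kI$. So the class of \eqref{curveseq} is an element $o\in H_n^2\otimes_kI$, which we call the \emph{obstruction class}.

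\begin{corollary}\label{obs}\leavevmode
\begin{enumerate}
\item An approximate bud has a correction if and only if $o=0$. For a subspace $I'\subsetneq I$, the obstruction class over $S/I'$ is the image of $o$ in $H^2_n\otimes_kI/I'$.
\item If $A$ is profinitely hereditary, then $o=0$.
\item If $Q_n$ is finitely generated, then $\dim_k(Q_n\otimes_Rk)=c_n-h_n^0+h_n^1$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The first claim follows from Theorem \ref{equivalence} and Proposition \ref{blended}. Reduction modulo $I'$ gives a morphism of the sequences \eqref{curveseq} which is the identity on $U$ and the projection on $K$. This gives the second claim.

(2) The map $\Ext^1_A(U,N)\to\Ext^1_A(U,N/K)$ is a surjection of $p$-groups. It therefore stays surjective on $\mu$-invariants, and these invariants are the $\Ext^1$ groups over $A[\mu]$.

(3) Take $S=I=k$ and the linear $(n-1)$-bud. Its corrections are the elements of $Z_n(k)$. Their isomorphism classes form $\coker\delta$, and each has automorphism group $\ker\delta$. By Theorem \ref{equivalence} and Proposition \ref{blended}, these finite vector spaces have the same cardinalities as $H_n^1$ and $H_n^0$. So $\dim Z_n(k)=c_n-h_n^0+h_n^1$.
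\end{proof}

\subsection{Buds detect the failure of heredity}

\begin{prop}\label{converse}
Let $A$ be any ring. Suppose that, for every prime $p$, every bud of a formal $A$-module over $\FF_p$ extends, in every dimension and for every Lie type. Then $A$ is profinitely hereditary.
\end{prop}
\begin{proof}
Take a sequence \eqref{four} of finite $A$-modules, and put $T=N/K$. We must lift the class of $\Mbar$ from $\Ext^1_A(U,T)$ to $\Ext^1_A(U,N)$. Passing to primary components, we may assume that all the modules are killed by $p^m$.

\emph{Step 1: formal modules from filtered modules.} Read $p^i$ as $1$ when $i\leq0$, and put
\[ \Fil^jU=p^jU,\qquad \Fil^jT=p^{j-m}T,\qquad \Fil^jK=p^{j-2m}K. \]
Let $\Fil^j\Mbar$ be the preimage of $\Fil^jU$ for $j\leq m$, and let it be $\Fil^jT$ for $j\geq m$. Let $\Fil^jN$ be the preimage of $\Fil^jT$ for $j\leq 2m$, and let it be $\Fil^jK$ for $j\geq 2m$. For each of these five modules $E$ we have $p\Fil^jE\subseteq\Fil^{j+1}E$. Form the completed Rees module
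\[ \DD(E)=\Big\{\sum_je_jV^{-j}\in E((V)) : e_j\in\Fil^jE\Big\}. \]
It satisfies the conditions of Proposition \ref{cartier}, and it carries an action of $A$. So it defines a formal $A$-module $G(E)$ over $\FF_p$ with Lie algebra $\gr E$. Note that $\DD(E)[V^{-1}]=E((V))$.

We get complexes $G(T)\to G(\Mbar)\to G(U)$ and $G(K)\to G(N)\to G(T)$. On Lie algebras they give the split exact sequences of $A$-modules corresponding to $\gr\Mbar=\gr U\oplus\gr T$ and $\gr N=\gr T\oplus\gr K$. So we can choose blocks of coordinates
\[ X_{(0)}\text{ on }G(U),\quad X_{(1)}\text{ on }G(T),\quad (X_{(0)},X_{(1)})\text{ on }G(\Mbar),\quad (X_{(1)},X_{(2)})\text{ on }G(N) \]
with two properties. The maps $G(T)\to G(\Mbar)\to G(U)$ and $G(N)\to G(T)$ are coordinate inclusions and projections. The Lie types of $G(\Mbar)$ and $G(N)$ are block diagonal, say $\lambda_0\oplus\lambda_1$ and $\lambda_1\oplus\lambda_2$.

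\emph{Step 2: gluing.} We construct a formal $A$-module $G$ of type $\lambda_0\oplus\lambda_1\oplus\lambda_2$, in coordinates $(X_{(0)},X_{(1)},X_{(2)})$, such that:
\begin{enumerate}[label=(\alph*)]
\item blocks $0$ and $1$ of its structure series are the structure series of $G(\Mbar)$;
\item after the variables of block $0$ are set to zero, blocks $1$ and $2$ of its structure series are those of $G(N)$.
\end{enumerate}
These conditions are consistent, since both prescribe $G(T)$ where they overlap. Call a coefficient \emph{free} if it lies in block $2$ of a series and its monomial involves a variable of block $0$. Conditions (a) and (b) prescribe exactly the coefficients which are not free.

Suppose we have an $(n-1)$-bud satisfying (a) and (b). By hypothesis the system $D(z)=\Theta$ of Lemma \ref{linear} has a solution $z$. The equations are themselves coefficients of tuples of polynomials, so they divide in the same way into free and non-free ones. The operator $D$ involves only linear substitutions which preserve the blocks, because the Lie type is block diagonal. So the free equations involve only the free unknowns, and the non-free equations involve only the non-free unknowns. The prescribed values satisfy the non-free equations, since those equations are the degree $n$ axioms for $G(\Mbar)$ and $G(N)$. Combining the prescribed values with the free part of $z$ gives an $n$-bud satisfying (a) and (b). By induction, $G$ exists.

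\emph{Step 3: return to finite modules.} Let $\DD$ be the module of $p$-typical curves of $G$. By (a) and (b), it is an extension of $\DD(U)$ by $\DD(N)$ whose pushout along $\DD(N)\to\DD(T)$ is $\DD(\Mbar)$. Inverting $V$, we see that the class of $\Mbar((V))$ in $\Ext^1_A(U((V)),T((V)))$ lifts to $\Ext^1_A(U((V)),N((V)))$. Now pull back along $U\to U((V))$, and push out along the constant term maps $N((V))\to N$ and $T((V))\to T$. This gives the required lift of the class of $\Mbar$.
\end{proof}

\subsection{The structure of $L^\lambda$}

\begin{theorem}\label{presentation}
Let $R$ be a Noetherian local ring with finite residue field $k$, and suppose that $Q_2,\dots,Q_n$ are finitely generated. Then $Q_n$ is minimally generated by $g=c_n-h^0_n+h^1_n$ elements. For any lifts $y_1,\dots,y_g\in L^\lambda(n)_{2n-2}$ of such generators,
\[ L^\lambda(n)\cong L^\lambda(n-1)[y_1,\dots,y_g]/(f_1,\dots,f_s), \]
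where the $f_i$ have degree $2n-2$ and $s\leq h_n^2$. If $A$ is profinitely hereditary, one can take $s=0$.
\end{theorem}
\begin{proof}
If $n$ is not a power of the characteristic of $k$, this is Lemma \ref{linear}(2). So assume that it is. The value of $g$ is given by Corollary \ref{obs}(3).

Put $\widetilde L=L^\lambda(n-1)[y_1,\dots,y_g]$. This is a Noetherian graded ring; let $\mathfrak M$ be its homogeneous maximal ideal. Let $\mathfrak a$ be the kernel of the surjection $\widetilde L\to L^\lambda(n)$. By Lemma \ref{linear}(1), $\mathfrak a$ is generated in degree $2n-2$. By Nakayama's lemma it is generated by $s=\dim_k\mathfrak a/\mathfrak M\mathfrak a$ elements of that degree. Since the $y_i$ generate $Q_n$ minimally,
\begin{equation}\label{minimal}
\mathfrak a_{2n-2}\subseteq L^\lambda(n-1)_{2n-2}+\textstyle\sum_i\mm_Ry_i .
\end{equation}

By the Artin--Rees lemma, for large $m$ the image $I$ of $\mathfrak a$ in the finite local ring $S=\widetilde L/(\mathfrak M\mathfrak a+\mathfrak M^m)$ is isomorphic to $\mathfrak a/\mathfrak M\mathfrak a$. The maps $L^\lambda(n-1)\to S$ and $L^\lambda(n)\to S/I$ define an approximate bud. Its obstruction class lies in $H_n^2\otimes_kI$, so it is a linear map $I^*\to H^2_n$. We claim that this map is injective. The claim proves $s\leq h^2_n$ and, with Corollary \ref{obs}(2), the last assertion.

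Suppose that a nonzero functional on $I$ is sent to zero, and let $I'$ be its kernel. By Corollary \ref{obs}(1), the approximate bud has a correction over $S/I'$. The correction gives a homomorphism $\psi\colon\widetilde L\to L^\lambda(n)\to S/I'$. It agrees with the quotient map $\pi\colon\widetilde L\to S/I'$ on $L^\lambda(n-1)$, and it agrees with $\pi$ modulo $I$ on the $y_i$. Since $\mm_RI=0$, the inclusion \eqref{minimal} shows that $\psi=\pi$ on $\mathfrak a_{2n-2}$. But $\psi(\mathfrak a)=0$, while $\pi(\mathfrak a_{2n-2})$ spans $I/I'\neq0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{formal}
Let $A$ be any ring. For a Lie type $\lambda$ over $R$, each of the following conditions implies the next.
\begin{enumerate}
\item The ring $R$ is Noetherian and all the $Q_n$ are finitely generated. Moreover, after localizing at any maximal ideal of $R$, each $L^\lambda(n)$ is polynomial over $L^\lambda(n-1)$ on generators of degree $2n-2$.
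\item Each $Q_n$ is finitely generated projective, and $L^\lambda\cong\Sym_R(\bigoplus_nQ_n)$ as graded $R$-algebras, with $Q_n$ in degree $2n-2$.
\item The lifting property holds for $\lambda$.
\item The extension property holds for $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1). Then each $Q_n$ is locally free, hence projective. Splitting the projections $L^\lambda_{2n-2}\to Q_n$ gives a surjection $\Sym_R(\bigoplus_nQ_n)\to L^\lambda$. Locally, in each degree, this is a surjection between free modules of the same finite rank. So it is an isomorphism, and (2) holds.

Assume (2). A homomorphism $L^\lambda\to S/I$ is a family of $R$-linear maps $Q_n\to S/I$. These lift to $S$, so (3) holds.

Assume (3), and let $\varphi\colon L^\lambda(n)\to S$ be an $n$-bud. The map $L^\lambda(n)\to L^\lambda$ is bijective in degrees below $2n$. So we get a homomorphism $L^\lambda\to S[\tau]/(\tau^n)$ by sending an element $x$ of degree $2i$ to $\varphi(x)\tau^i$ for $i<n$, and to zero for $i\geq n$. Lift it to $\psi\colon L^\lambda\to S[\tau]$. For $i\leq n$, the map $\psi$ sends elements of degree $2i$ into $\tau^iS[\tau]$. Since $L^\lambda(n+1)$ is generated in degrees at most $2n$, the composite $L^\lambda(n+1)\to S[\tau]$ has this property for all $i$. Taking the coefficient of $\tau^i$ in degree $2i$ therefore defines a homomorphism $L^\lambda(n+1)\to S$, and it extends $\varphi$. Repeating this proves (4).
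\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be $\ZZ$ or $\ZZ_\ell$, and let $A$ be a finitely generated associative $\Lambda$-algebra. Consider all $\Lambda$-linear Lie types $\lambda\colon A\to M_d(R)$, for all $d$ and all commutative $\Lambda$-algebras $R$. The following are equivalent.
\begin{enumerate}
\item $A$ is profinitely hereditary.
\item For every $\lambda$, each $Q_n$ is a finitely generated projective $R$-module, and
\[ L^\lambda\cong\Sym_R\Big(\bigoplus_{n\geq2}Q_n\Big) \]
as graded $R$-algebras, with $Q_n$ in degree $2n-2$.
\item The lifting property holds for every $\lambda$.
\item The extension property holds for every $\lambda$.
\end{enumerate}
Suppose that these conditions hold. Then $Q_n$ has rank $c_n-h_n^0+h_n^1$ at each point of $\Spec R$ with finite residue field. If $R$ is torsion-free, then $Q_n$ has rank $c_n$ everywhere, and $\sigma_n$ is an isomorphism of $Q_n$ onto $I_n^\lambda$.
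\end{theorem}
\begin{proof}
Assume (1). Both $L^\lambda$ and $Q_n$ commute with base change. So, to prove (2), we may take $R$ to be the ring which represents $\Lambda$-algebra homomorphisms $A\to M_d(-)$. This ring is a finitely generated $\Lambda$-algebra. Hence it is Noetherian, and the residue field at each of its maximal ideals is finite or of characteristic zero. The $Q_n$ are finitely generated by Lemma \ref{linear}(3). At a maximal ideal of the first kind we apply Theorem \ref{presentation}, and at one of the second kind we apply Lemma \ref{linear}(2). Thus condition (1) of Lemma \ref{formal} holds, and (2) follows.

The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are part of Lemma \ref{formal}. Lie types over $\FF_p$ are automatically $\Lambda$-linear, so $(4)\Rightarrow(1)$ is Proposition \ref{converse}.

The formula for the rank is Corollary \ref{obs}(3), or Lemma \ref{linear}(2) when $\nu(n)$ is a unit at the point. If $R$ is torsion-free, so is the projective module $Q_n$. The map $\sigma_n$ becomes an isomorphism after inverting $\nu(n)$, so it is injective and $Q_n$ has rank $c_n$.
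\end{proof}

\section{Computations for particular rings $A$}

\subsection{Number rings and orders}\label{orders}

Theorem \ref{main} applies to number rings, to coordinate rings of smooth affine curves over finite fields, and to hereditary orders in semisimple algebras over $\QQ$ or $\QQ_\ell$.

\begin{corollary}\label{scalar}
Let $A$ be the ring of integers of a number field. Let $R=A$, and let $\lambda$ be the scalar Lie type of dimension $d$. Then
\[ L^\lambda\cong\bigotimes_{n\geq2}\Sym_A\big(I_n^{\oplus d^2}\oplus A^{\oplus(c_n-d^2)}\big). \]
This is a polynomial algebra on homogeneous generators if and only if the ideal $(I_n)^{d^2}$ is principal for every $n$. In particular it is one whenever the class number divides $d^2$.
\end{corollary}
\begin{proof}
Here $P(aX)-aP(X)=(a^n-a)P$, so $I^\lambda_n$ is a direct sum of ideals, one for each monomial in each of the $d$ components. If a monomial involves two or more variables, then its image under $\partial$ has a coefficient equal to $1$, and it contributes $A$. Each of the $d^2$ pure powers contributes $I_n$. By Steinitz's theorem, $I_n^\lambda$ is free exactly when $(I_n)^{d^2}$ is principal.
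\end{proof}

For $d=1$ this is Salch's calculation \cite[Theorem 3.1.1]{Sa1}.

\begin{corollary}
Let $A$ be a hereditary order in a semisimple $\QQ$-algebra, and let $\lambda\colon A\to M_d(\ZZ)$ be any integral representation. Then $L^\lambda$ is a polynomial ring over $\ZZ$, with $c_n$ generators in degree $2n-2$ for each $n\geq 2$.
\end{corollary}
\begin{proof}
Each $Q_n$ is a projective $\ZZ$-module of rank $c_n$.
\end{proof}

The regular representation of a number ring gives the example mentioned in the introduction. For a totally real field it is the Lie type of Hilbert--Blumenthal abelian varieties satisfying Rapoport's condition.

\begin{corollary}
Let $A$ be the ring of integers of a number field $E$, and let $k$ be an algebraically closed field of characteristic $p$. Let $\mathcal O$ be the ring of integers of a finite extension of $W(k)[1/p]$ which contains all conjugates of $E$. Then every formal $A$-module over $k$, of any dimension, Lie type and height, lifts to $\mathcal O$.
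\end{corollary}
\begin{proof}
By Theorem \ref{main} it is enough to lift the Lie algebra. The ring $A\otimes W(k)$ is a product of rings $W(k)[\pi]/(\phi)$ with $\phi$ Eisenstein. So the Lie algebra is a sum of modules $k[\pi]/(\pi^j)$ with $j\leq\deg\phi$. Such a module lifts to $\mathcal O[\pi]/\prod_{i\leq j}(\pi-\pi_i)$, where the $\pi_i$ are the roots of $\phi$.
\end{proof}

\begin{example}
Let $A=\mathcal O'\langle\Pi\rangle$ be the maximal order in the division algebra of invariant $1/d$ over a $p$-adic field with uniformizer $\pi$. Here $\mathcal O'$ is the ring of integers of the unramified extension of degree $d$, with Frobenius $\sigma$, and $\Pi^d=\pi$ and $\Pi a=\sigma(a)\Pi$. Put
\[ R=\mathcal O'[s_i : i\in\ZZ/d]\big/\big(\textstyle\prod_is_i-\pi\big). \]
Let $A$ act on $R^d$ by $ae_i=\sigma^{-i}(a)e_i$ and $\Pi e_i=s_ie_{i+1}$. This is the Lie type of Drinfeld's special formal modules. Since $R$ is torsion-free, $L^\lambda$ is locally on $\Spec R$ a polynomial algebra with $c_n$ generators in degree $2n-2$. So the semistable equation familiar from \cite{Dr2} is the only relation, even when all heights are allowed.
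\end{example}

\subsection{One-dimensional formal modules over Noetherian rings}

For the rest of the paper $A$ is commutative and Noetherian, and we study $L^A$. Put $\beta(X)=X+b_1X^2+b_2X^3+\cdots$. Let
\[ \Phi\colon L^A\to A[b_1,b_2,\dots] \]
classify the formal module with $F=\beta^{-1}(\beta(X)+\beta(Y))$ and $\rho_a=\beta^{-1}(a\beta(X))$. A prime $\pp$ contains $I_n$ exactly when $A/\pp$ is a finite field and $n$ is a power of its order.

\begin{lemma}\label{noeth}\leavevmode
\begin{enumerate}
\item Each $Q_n$ is finitely generated.
\item If $I_n\not\subseteq\pp$, then $\sigma_n$ is an isomorphism at $\pp$. If $A/\pp$ is infinite, then $\Phi\colon L^A(n)\to A[b_1,\dots,b_{n-1}]$ is an isomorphism at $\pp$ for every $n$.
\item Let $k=A/\mm$ have $q$ elements. Then $H_n^i=\Ext^i_A(k,k)$ if $n$ is a power of $q$, and $H_n^i=0$ otherwise. Let $n$ be a power of $q$ and let $k'\supseteq k$ be a field. Sending $z$ to the function $x\mapsto P_x/X^n$ on $\mm$ gives a bijection $Z_n(k')\to\Hom_k(\mm/\mm^2,k')$.
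\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gamma=uC_n$ and $P_a=\kappa_aX^n$. Equations \eqref{r1} and \eqref{r3}, together with $ab=ba$, give
\begin{equation}\label{drin}
\nu(n)\kappa_a=(a^n-a)u,\qquad \kappa_{ab}=a\kappa_b+b^n\kappa_a,\qquad (a^n-a)\kappa_b=(b^n-b)\kappa_a .
\end{equation}

(1) Choose finitely many $a_i$ such that $\nu(n)$ and the $a_i^n-a_i$ generate $I_n$. Divide $Q_n$ by $u$ and the $\kappa_{a_i}$. By \eqref{drin} the quotient is killed by $I_n$, and the additive map $\kappa$ into it vanishes on $I_n^2$. The Noetherian ring $A/I_n$ satisfies the identity $a^n=a$, so it is finite. Hence $A/I_n^2$ is finite, and the quotient is finitely generated.

(2) If $\nu(n)$ is a unit, use Lemma \ref{linear}(2). If some $a^n-a$ is a unit, then there is a unique $P$ for which $z-\delta P$ has $\kappa_a=0$, and \eqref{drin} then forces $z=\delta P$. So $\delta$ is bijective. If $A/\pp$ is infinite, this applies in every degree. By induction on the degree, every bud over an $A_\pp$-algebra then has a unique strict isomorphism to the linear bud. This is the assertion about $\Phi$.

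(3) Let $p$ be the characteristic of $k$, and let $n$ be a power of $p$. Since $A$ is commutative and maps onto $k$, an element $\zeta\in\mu$ acts on $\Ext^i_A(U,U^{(n)})$ by $\zeta^{n-1}$. This gives $H^i_n$.

Now let $n$ be a power of $q$. By \eqref{r2} and \eqref{r3}, the restriction of $\kappa$ to $\mm$ factors through a $k$-linear map on $\mm/\mm^2$. Suppose that this restriction is zero. Equation \eqref{r2} gives $\kappa_p=-u$, so $u=0$. Then $\kappa$ is a derivation of the finite field $k$, so it vanishes. Thus our map is injective. Both sides have dimension $\dim_k\mm/\mm^2$, by Corollary \ref{obs}(3).
\end{proof}

For commutative rings, one-dimensional formal modules already detect heredity.

\begin{corollary}\label{dimone}
The following are equivalent.
\begin{enumerate}
\item $A_\mm$ is a field or a discrete valuation ring whenever $A/\mm$ is finite.
\item $A$ is profinitely hereditary.
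\item $L^A$ has the lifting property.
\item $L^A$ has the extension property.
\end{enumerate}
When they hold, the $Q_n$ are projective and $L^A\cong\Sym_A(\bigoplus_nQ_n)$.
\end{corollary}
\begin{proof}
Condition (1) makes $\Ext_A^2$ vanish on finite modules, so it implies (2). Given (2), Theorem \ref{presentation} and Lemma \ref{noeth} verify the first condition of Lemma \ref{formal}. That lemma gives the last assertion and $(2)\Rightarrow(3)\Rightarrow(4)$.

Assume (4), and let $k=A/\mm$ have $q$ elements. By Lemma \ref{noeth}(3), each $k$-linear map $\theta\colon\mm/\mm^2\to\overline k$ defines a $q$-bud with $\rho_x=\theta(x)X^q$ for $x\in\mm$. Extend this bud. Since $\rho_x$ and $\rho_y$ commute, $\theta(x)\theta(y)^q=\theta(y)\theta(x)^q$. This fails if $\theta(x)=1$ and $\theta(y)\notin k$. So $\mm A_\mm$ is generated by one element $x\in\mm$. If $\mm A_\mm\neq0$, take $\theta(x)=1$. Then $\rho_{ax^j}\neq0$ for all $j$ and all $a\notin\mm$. So $x$ is not nilpotent in $A_\mm$, and $A_\mm$ is a discrete valuation ring.
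\end{proof}

For instance, let $A=\ZZ[t]$ and $\alpha\in\FF_{p^2}\setminus\FF_p$. The $p$-bud given by $F=X+Y-C_p(X,Y)$ and $\rho_t=\alpha X^p$ does not extend. This answers Salch's question.

\subsection{Regular rings of dimension two}

The calculation rests on the following bound, which shows that enough buds fail to extend.

\begin{prop}\label{fibre}
Let $k=A/\mm$ have $q$ elements, and suppose that $\dim_k\mm/\mm^2=2$. Then $L^A(n)\otimes_Ak$ has Krull dimension at most $n$.
\end{prop}
\begin{proof}
Let $\mathcal Y_j$ be the variety of $\overline k$-points of $\Spec(L^A(j)\otimes_Ak)$. Let $\mathcal G_j$ be the group of coordinate changes $\alpha_1X+\dots+\alpha_jX^j$ with $\alpha_1\neq0$. It is connected of dimension $j$, and it acts on $\mathcal Y_j$. The varieties and the action are defined over $k$. By Lemmas \ref{linear}(1) and \ref{noeth}, the fibres of $\mathcal Y_j\to\mathcal Y_{j-1}$ have dimension at most $2$ if $j$ is a power of $q$, and at most $1$ otherwise.

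Define $r$ by $q^r\leq n<q^{r+1}$. For $1\leq h\leq r$, let $\mathcal Y_n^h$ be the constructible set of buds isomorphic to one which is linear in degrees below $q^h$ and is not linear in degree $q^h$. If a bud is linear below degree $j$ and $j$ is not a power of $q$, then it can be made linear in degree $j$, by Lemma \ref{noeth}(2). So $\mathcal Y_n$ is covered by the sets $\mathcal Y^h_n$ and the orbit of the linear bud. That orbit has dimension at most $n$. It remains to bound $\dim\mathcal Y_n^h$.

\emph{The case $2h>r$.} The image of $\mathcal Y_n^h$ in $\mathcal Y_{q^h-1}$ lies in the orbit of the linear bud. The stabilizer of that bud contains the series $\sum_{i<h}\alpha_iX^{q^i}$ with $\alpha_0\neq0$, so the orbit has dimension at most $q^h-1-h$. The fibres of $\mathcal Y_n\to\mathcal Y_{q^h-1}$ have dimension at most $(n-q^h+1)+(r-h+1)$. Hence $\dim\mathcal Y_n^h\leq n+r+1-2h\leq n$.

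\emph{The case $2h\leq r$.} Put $m=\lfloor n/q^h\rfloor$, so that $q^{r-h}\leq m<q^{r-h+1}$. Take a bud $(F,\rho)\in\mathcal Y_n$ which is linear below degree $q^h$ and is not linear in degree $q^h$. Let $\eta\in\mathcal Y_m$ be its truncation. By Lemma \ref{noeth}(3), there is an $x\in\mm$ such that $\rho_x$ has order exactly $q^h$.

Let $p$ be the characteristic of $k$, and let $f\colon F\to F'$ be a homomorphism of $j$-buds over $\overline k$ with zero linear term. Differentiating $f(F(X,Y))=F'(f(X),f(Y))$ with respect to $Y$ at $Y=0$ gives $df/dX\equiv0$ modulo $X^j$. So $f=f_1(X^p)$, where $f_1$ is a homomorphism of $\lfloor j/p\rfloor$-buds from the Frobenius twist of $F$ to $F'$. Applying this repeatedly, we find that $\rho_x=g(X^{q^h})$ with $g\in\mathcal G_m$. Since $\rho_x$ commutes with every $\rho_a$, we get $\eta=g\cdot\mathrm{Fr}(\eta)$, where $\mathrm{Fr}$ raises coefficients to the power $q^h$.

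By Lang's theorem \cite{Lang}, $g=g_1^{-1}\mathrm{Fr}(g_1)$ for some $g_1\in\mathcal G_m$. Then $g_1\eta$ is fixed by $\mathrm{Fr}$. Since $\mathcal Y_m$ has only finitely many points over $\FF_{q^h}$, the image of $\mathcal Y_n^h$ in $\mathcal Y_m$ is a finite union of orbits.

To bound these orbits, consider the polynomials
\[ \phi=\sum_{r-2h<i\leq r-h}\alpha_iX^{q^i}. \]
Each $\phi$ is an endomorphism of the linear formal module. The nonlinear terms of $\eta$ have degree at least $q^h$. So, when they are composed with $\phi$ on either side, they contribute only in degrees at least $q^{r-h+1}>m$. Hence $\phi$ is an endomorphism of $\eta$, and $F(X,\phi(X))$ is an automorphism of $\eta$. These automorphisms form a family of dimension $h$, so the orbit of $\eta$ has dimension at most $m-h$.

Finally, exactly $h$ powers of $q$ lie in the interval $(m,n]$. So the fibres of $\mathcal Y_n\to\mathcal Y_m$ have dimension at most $n-m+h$. Hence $\dim\mathcal Y_n^h\leq n$.
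\end{proof}

\begin{theorem}\label{dimtwo}
Let $A$ be an infinite Noetherian domain. Suppose that $A_\mm$ is regular of dimension at most two whenever $A/\mm$ is finite.
\begin{enumerate}
\item The rings $L^A(n)$ and $L^A$ are integral domains, and $\Phi\colon L^A\to A[b_1,b_2,\dots]$ is injective.
\item Let $R=A_\mm$ have dimension two and residue field $\FF_q$, and let $x,y\in\mm$ generate $\mm R$. For $r\geq1$, let $u_r$ and $v_r$ be the coefficients of $X^{q^r}$ in $\rho_x$ and $\rho_y$. For $n\geq 2$ not a power of $q$, let $z_n$ be a homogeneous lift of a generator of $Q_n\otimes_AR$. Then
\[ L^A\otimes_AR\cong R[z_n,u_r,v_r]/(f_1,f_2,f_3,\dots). \]
Here $f_r$ is the coefficient of $X^{q^r}$ in $\rho_x\circ\rho_y-\rho_y\circ\rho_x$, with the lower coefficients of $\rho_x$ and $\rho_y$ written in terms of the earlier generators. Thus
\[ f_r=(x-x^{q^r})v_r-(y-y^{q^r})u_r+\text{decomposables}. \]
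The sequence $f_1,f_2,\dots$ is regular.
\item In the situation of (2), let $\pi(j)$ be the number of partitions of $j$, and put $g_j=\sum_{i\geq0}\pi(j-i(q-1))$. Then there is a minimal free resolution
\[ 0\to R^{\,g_j-\pi(j)}\to R^{\,g_j}\to L^A_{2j}\otimes_AR\to0 . \]
\end{enumerate}
At every other maximal ideal, $L^A$ is a polynomial algebra.
\end{theorem}
\begin{proof}
The last assertion follows from Lemma \ref{noeth} and Theorem \ref{presentation}, and it holds for each $L^A(n)$ as well. So let $R$ be as in (2), with residue field $k$.

By Lemma \ref{noeth}(3), $(h^0_n,h^1_n,h^2_n)$ is $(1,2,1)$ if $n$ is a power of $q$, and $(0,0,0)$ otherwise. In the second case, Theorem \ref{presentation} says that passing from $(n-1)$-buds to $n$-buds adjoins the free variable $z_n$. In the first case, write $n=q^r$. By Lemma \ref{noeth}(3), $u_r$ and $v_r$ generate $Q_n\otimes_AR$. By Theorem \ref{presentation}, the ideal of relations is generated by a single element $f$ of degree $2n-2$. The element $f_r$ is a relation of that degree, so $f_r=\alpha f$ with $\alpha\in R$. The coefficients of $u_r$ and $v_r$ in $f_r$ generate $\mm R$, which lies in no proper principal ideal. So $\alpha$ is a unit. This proves the presentation in (2).

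Now fix $n$, and define $r$ by $q^r\leq n<q^{r+1}$. We have $L^A(n)\otimes_AR=B/(f_1,\dots,f_r)$, where $B$ is a polynomial ring over $R$ in $n-1+r$ variables. By Krull's theorem, a minimal prime $\mathfrak q$ of $(f_1,\dots,f_r)$ has height at most $r$. If $\mathfrak q$ contained $\mm$, then Proposition \ref{fibre} would give
\[ \operatorname{ht}\mathfrak q=2+(n-1+r)-\dim B/\mathfrak q\geq r+1 . \]
So every minimal prime lies over the punctured spectrum of $R$. Over the punctured spectrum, $\Spec(L^A(n)\otimes_AR)$ is affine $(n-1)$-space, by Lemma \ref{noeth}(2). Hence there is exactly one minimal prime, it has height $r$, and the quotient ring is reduced at it.

An ideal of height $r$ generated by $r$ elements of the regular ring $B$ has no embedded primes. Therefore $L^A(n)\otimes_AR$ is a domain containing $R$. Each $f_r$ is a nonzero element of the domain $(L^A(q^r-1)\otimes_AR)[u_r,v_r]$, so the sequence $f_1,f_2,\dots$ is regular. This completes (2).

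We have shown that each $L^A(n)$ is a torsion-free $A$-module at every maximal ideal. So it is torsion-free, and so is $L^A$. The map $\Phi$ is an isomorphism over the fraction field of $A$, by Lemma \ref{noeth}(2). This proves (1).

For (3), the module $L^A_{2j}\otimes_AR$ is finitely generated and torsion-free, of rank $\pi(j)$. So it has projective dimension at most one, and it remains to count its generators. Over a $k$-algebra every $(q-1)$-bud is isomorphic to the linear one, so $\rho_x$ and $\rho_y$ vanish below degree $q$. Hence $f_1\equiv0$ modulo $\mm$. By Proposition \ref{fibre}, the remaining $r-1$ elements $f_2,\dots,f_r$ cut out a set of dimension at most $n$ in affine $(n-1+r)$-space over $k$. So they form a regular sequence modulo $\mm$. Each $f_i$ with $i\geq2$ has the same degree as $v_i$, and therefore
\[ \sum_j\dim_k(L^A_{2j}\otimes_Ak)\,T^j=\frac1{1-T^{q-1}}\prod_{i\geq1}\frac1{1-T^i}=\sum_jg_jT^j.\qedhere \]
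\end{proof}

\begin{example}
The ring $L^{\ZZ[t]}$ classifies a one-dimensional formal group law together with an endomorphism. Every symmetric cocycle in one variable is a unique multiple of $C_n$. So Proposition \ref{lazard} gives a presentation
\[ L^{\ZZ[t]}\cong\ZZ[t][a_n,w_n : n\geq2]\big/\big(\nu(n)w_n-(t^n-t)a_n-\theta_n : n\geq 2\big), \]
where the $a_n$ are Lazard's generators, the $w_n$ are the coefficients of the endomorphism, and the $\theta_n$ are decomposable. By Theorem \ref{dimtwo}, these relations form a regular sequence and the quotient embeds in $\ZZ[t][b_1,b_2,\dots]$. Consequently, any polynomial identity among the coefficients of a formal group law and one of its endomorphisms holds over all rings as soon as it holds over $\QQ$-algebras, where it can be checked with logarithms.
\end{example}

\begin{remark}
For the complete intersection property, dimension two is the limit. Let $A$ be torsion-free, and let $R=A_\mm$ have residue field $\FF_q$. By Theorem \ref{presentation} and Lemma \ref{noeth}, the first relations of $L^A\otimes_AR$ occur in degree $2q-2$. Suppose that they form a regular sequence. Then they are linearly independent over $R$. Their linear parts are also independent, because every $(q-1)$-bud is isomorphic to the linear one and therefore extends. So $Q_q\otimes_AR$ has projective dimension at most one. By \cite[Theorem 2.3.1]{Sa1}, the map $\sigma_q\colon Q_q\to I_q$ is an isomorphism, and $I_qR=\mm R$. Hence $R$ is regular of dimension at most two.
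\end{remark}

\end{document}
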